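\documentclass[12pt]{article}
\usepackage[a4paper,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newcommand{\dd}{\mathrm{d}}

\title{\bf All Elementary Solutions of Equatorial Geodesic Motion\\ in Kerr Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The shape $\phi(r)$ of an equatorial Kerr geodesic is known to be elementary when the radial potential degenerates, as it does for orbits related to circular motion. All other orbits have been solved with elliptic integrals. We determine exactly when these integrals are needed, for timelike and null geodesics and all spins $0\le a\le1$. They cannot be removed for bound or deflecting orbits with simple roots, nor for the related trapped orbits. However, every black hole with $0<a<1$ has infinitely many trapped and plunging orbits whose roots are simple and whose shape is elementary. The timelike ones correspond one-to-one to the rational numbers in an interval $(0,\rho_*(a))$, where $1/3<\rho_*<1/2$. Infinitely many of them have negative energy. A light ray of this kind exists for a countable dense set of spins. We give two timelike families and one light ray explicitly. Schwarzschild and extremal Kerr black holes have no such orbits.
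\end{abstract}

\tableofcontents

\section{Introduction}

Geodesics that fall into a rotating black hole describe, at leading order, the end of an extreme mass ratio inspiral and the flow inside the inner edge of an accretion disk. Solutions in elementary functions are particularly convenient in these problems, and they provide exact tests for more general methods.

Carter separated the Kerr geodesic equations in 1968~\cite{Carter}, and the early results are collected in~\cite{Chandra}. With the time parameter of Mino~\cite{Mino}, solutions in elliptic functions were obtained for bound orbits~\cite{FH}, null geodesics~\cite{GL} and generic plunges~\cite{DvdM}. The radial motion was classified in~\cite{CLL}. Cie\'slik, Hackmann and Mach gave one set of Weierstrass formulas for all generic geodesics~\cite{CHM}.

Elementary solutions go back to Darwin~\cite{Darwin}. In Kerr spacetime they include the homoclinic orbits~\cite{LPG}, the inspiral from the innermost stable circular orbit (ISCO)~\cite{MB1}, and all orbits with the conserved quantities of a circular orbit~\cite{MB2}. Liu and Sun~\cite{LS} solved the equatorial timelike motion related to circular, bound and deflecting orbits. Their solutions are elementary when roots merge and elliptic when the roots are separated. The recent catalogue of Piovano~\cite{Piovano} also covers complex roots and the case $\ell=aE$. To our knowledge, every elementary equatorial orbit found so far comes from a degenerate radial potential. These works do not decide whether the remaining elliptic expressions can be simplified. The question is not trivial, since $\phi$ contains one integral of the third kind for each horizon, and their non-elementary parts may cancel.

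In this paper we find all such cancellations. We set $M=1$ and $0\le a\le1$, with $\mu=1$ for timelike and $\mu=0$ for null geodesics. The energy $E$ and the angular momentum $\ell$ may have either sign. Let
\begin{equation}
x=\ell-aE,\qquad \sigma=\sqrt{1-a^2},\qquad r_\pm=1\pm\sigma,\qquad \Delta=r^2-2r+a^2 .
\end{equation}
The radial potential is
\begin{equation}
R(r)=(E^2-\mu^2)r^3+2\mu^2r^2+\big(a^2(E^2-\mu^2)-\ell^2\big)r+2x^2 .
\end{equation}
With $u=1/r$, $U(u)=u^3R(1/u)$ and $D(u)=1-2u+a^2u^2$, the equations of motion are
\begin{equation}
y^2=U(u),\qquad \dd\tau=\frac{\dd u}{u^2y},\qquad \dd\phi=\frac{\ell-2xu}{D(u)}\,\frac{\dd u}{y},\label{eom}
\end{equation}
where $y=-\dd r/\dd\tau$.

We call an orbit \emph{degenerate} if $x=0$ or $U$ has a multiple root. Then \eqref{eom} contains at most the square root of a quadratic, and $\phi(r)$ and $\tau(r)$ are elementary. Here \emph{elementary} means built from algebraic functions, exponentials and logarithms in finitely many steps. We call an orbit \emph{exceptional} if it is not degenerate and $\phi(r)$ is elementary. Orbits are counted by their constants $(E,\ell)$, up to a common sign, and in the null case up to a common factor.

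\begin{theorem}
Consider the non-degenerate timelike and null equatorial geodesics.
\begin{enumerate}
\item[(i)] No orbit is exceptional if $a=0$, if $a=1$, or if all roots of $U$ are real. The proper time $\tau(r)$ of a timelike orbit is never elementary.
\item[(ii)] There is a continuous, strictly increasing function $\rho_*(a)$ on $0<a<1$, with
\begin{equation}
\frac13<\rho_*(a)<\frac14\Big(1+\frac1{\sqrt{r_+}}\Big),\qquad \lim_{a\to1}\rho_*(a)=\frac12,
\end{equation}
such that the exceptional timelike orbits at spin $a$ correspond one-to-one to the rational numbers $0<\rho<\rho_*(a)$. An exceptional null orbit exists if and only if $\rho_*(a)$ is rational. It is then unique and has $\rho=\rho_*(a)$.
\item[(iii)] If $\rho$ has denominator $N$, there is a real polynomial $Q$ of degree at most $N-3$ such that, where $\Delta>0$,
\begin{equation}
\sinh^2\frac{N\sigma(\phi-\phi_0)}{a}=\frac{r^3R(r)\,Q(r)^2}{\Delta(r)^N}.\label{shape}
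\end{equation}
\item[(iv)] For every $0<a<1$ there are infinitely many future-directed exceptional timelike orbits in each of the ranges $E<0$, $0<E<1$ and $E>1$.
\end{enumerate}
\end{theorem}

The label $\rho$, defined in \eqref{Hrho}, is the Mino time between two horizon crossings in units of the real radial period. Table~\ref{tab} summarizes the result. It uses the root structures of~\cite{CLL}, in which $\vert$ is the outer horizon, $\bullet$ a simple root, $+$ and $-$ the allowed and forbidden regions, and $\rangle$ infinity.

\begin{table}[ht]\centering
\begin{tabular}{|l|l|l|}\hline
\textbf{Roots of $U$}&\textbf{Typical root structures}&\textbf{Elementary $\phi(r)$}\\\hline
degenerate&$\vert+{\bullet\!\bullet}+\bullet-\rangle$,\quad $\vert+{\bullet\!\bullet}+\rangle$&always\\\hline
three simple real roots&$\vert+\bullet-\bullet+\bullet-\rangle$,\quad $\vert+\bullet-\bullet+\rangle$&never\\\hline
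one real, two complex&$\vert+\bullet-\rangle$,\quad $\vert+\rangle$&once per rational $\rho\in(0,\rho_*]$\\\hline
\end{tabular}
\caption{Elementary equatorial orbits for $0<a<1$.}\label{tab}
\end{table}

The tools come from the theory of elliptic integrals. The link between elementary integration and a polynomial Pell equation is due to Abel~\cite{Abel}; see~\cite{BG} for its formulation by periods. Deformations of a differential with fixed periods are familiar from work on the Painlev\'e VI equation~\cite{Hitchin,DS}. Lin and Wang used the heat equation for theta functions on rhombic tori to study Green functions~\cite{LW}. The work done here is to solve the period conditions globally, at fixed spin and under the requirement that the geodesic be real and causal.

Section~\ref{sec2} proves part (i). In Section~\ref{sec3} we solve the period conditions for complex roots. Section~\ref{sec4} proves part (iii) and gives explicit orbits. Section~\ref{sec5} selects the timelike and null solutions, which proves parts (ii) and (iv), and Section~\ref{sec6} concludes. Appendix~\ref{appA} collects the classical facts that we use, and Appendix~\ref{appB} checks one solution directly.

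\section{Orbits That Require Elliptic Integrals}\label{sec2}

From now on the orbit is non-degenerate, so $y^2=U(u)$ is an elliptic curve. Its point $O$ at $u=\infty$ corresponds to $r=0$. For $a\ne0$, the differential $\dd\phi$ has a double zero at $O$, where $u^{-1/2}$ is a local coordinate. With $n=\ell-2xu$, expansion gives the identities
\begin{align}
U&=(E-axu^2)^2-D\,(\mu^2+x^2u^2),\label{id1}\\
a^2U&=n^2-D\,(xn+axE+a^2\mu^2).\label{id2}
\end{align}
We use two consequences of Liouville's theorem, recalled in Appendix~\ref{appA}.
\begin{itemize}
\item[(L1)] A differential without residues has an elementary primitive if and only if it is the differential of a meromorphic function on the curve.
\item[(L2)] A differential with only simple poles and rational residues has an elementary primitive if and only if all its periods lie in $2\pi i\mathbb Q$.
\end{itemize}

\subsection{Schwarzschild and Extremal Black Holes}

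For $a=0$, the differential $\dd\phi=\ell\,\dd u/y$ is holomorphic and nonzero. By (L1), $\phi$ is not elementary.

For $a=1$ we have $D=(1-u)^2$. If $n(1)=0$, then \eqref{id2} gives a double root, which is excluded. Otherwise $n/y=\pm1+O((1-u)^2)$, so $\dd\phi$ has two double poles and no residues. By (L1), an elementary $\phi$ would be a meromorphic function of degree two. This is impossible, because it would take its value at $O$ with multiplicity three.

\subsection{Orbits with Separated Real Roots}\label{real}

Let $0<a<1$. The variable $v=(1-a^2u)/\sigma$ places the horizons $r_\pm$ at $v=\pm1$, the singularity at $v=-\infty$, and $r=\infty$ at $v=1/\sigma$. Put $n_1=2x\sigma/a^2$ and define $z$, $w$ and $Y$ by
\begin{equation}
n=n_1(v-z),\qquad xn+axE+a^2\mu^2=xn_1(v-w),\qquad ay=n_1Y .
\end{equation}
Since $D=\sigma^2(v^2-1)/a^2$, equations \eqref{eom} and \eqref{id2} become
\begin{gather}
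Y^2=W(v)=(v-z)^2-\frac\sigma2(v^2-1)(v-w),\label{W}\\
\dd\phi=-\frac a\sigma\,\omega,\qquad \omega=\frac{(v-z)\,\dd v}{(v^2-1)\,Y}.\label{omega}
\end{gather}
The conserved quantities are recovered from
\begin{equation}
\frac Ex=\frac{1+\sigma^2-2\sigma z}{a^3},\qquad \frac\ell x=\frac{2(1-\sigma z)}{a^2},\qquad
\frac{a^4\mu^2}{x^2}=m:=4\sigma z-2\sigma w-1-\sigma^2 .\label{const}
\end{equation}
Thus the orbits correspond one-to-one to the real pairs $(z,w)$ for which $m\ge0$ and $W$ has simple roots. They are timelike for $m>0$ and null for $m=0$. We shall repeatedly use
\begin{equation}
W(z)=\frac\sigma2(1-z^2)(z-w),\qquad m=2\sigma(z-w)-(1+\sigma^2-2\sigma z).\label{Wz}
\end{equation}
In particular,
\begin{equation}
m\ge0\ \text{ and }\ z\le-1\qquad\Longrightarrow\qquad W(z)\le0.\label{zneg}
\end{equation}

The differential $\omega$ has simple poles with residues $\pm\frac12$ at
\begin{equation}
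P_\pm=(\pm1,\ \pm1-z),
\end{equation}
and the opposite residues at the points $-P_\pm$ obtained by $Y\to-Y$. It has no other poles. If $z=\pm1$, the corresponding pair of poles cancels.

Suppose now that $W$ has real roots $v_1<v_2<v_3$, so that $W>0$ exactly on $(-\infty,v_1)$ and $(v_2,v_3)$. By \eqref{id1}, $W>0$ on $(-1,1)$. Hence one of the two intervals contains $(-1,1)$, and we call the other one $I$. The two sheets over $I$ form a closed cycle free of poles, with the real period $2\int_I\omega$. If $\phi$ is elementary, this period vanishes by (L2). The integrand must then change sign, so $z\in I$ and $W(z)>0$. There are two cases.
\begin{itemize}
\item If $I=(-\infty,v_1)$, then $z<-1$, which contradicts \eqref{zneg}.
\item If $I=(v_2,v_3)$, then $1<v_2<z$, and \eqref{Wz} gives $z<w$. Both terms of \eqref{W} are then positive at $v_2$, which contradicts $W(v_2)=0$.
\end{itemize}
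So $\phi$ is not elementary. This covers all non-degenerate bound and deflecting orbits and the related trapped orbits. It includes the marginal case $E^2=1$, where one root is $u=0$.

\subsection{The Proper Time}

Let $\mu=1$ and $0\le a\le1$. For $E^2\ne1$, the only poles of $\dd\tau$ are double poles at $(u,y)=(0,\pm y_0)$, where $y_0^2=E^2-1$. If $\tau$ were elementary, the function $g_0$ in \eqref{liouville} would have the principal parts $\mp1/(y_0u)$ there and no other poles. The residues of $g_0\,\dd u/y$ would add up to $-2/y_0^2$, contradicting the residue theorem.

For $E^2=1$ we have
\begin{equation}
3\,\dd\tau+\dd\Big(\frac y{u^2}\Big)=\Big(\frac{\ell^2}u-x^2\Big)\frac{\dd u}y .
\end{equation}
The right side is nonzero, has no residues, and has at most one double pole. A meromorphic primitive would be nonconstant with at most one simple pole, and no such function exists on an elliptic curve. This completes the proof of part (i).

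\section{Orbits with Complex Roots}\label{sec3}

Now let $W$ have one real root. Since $W(\pm1)\ge0$, this root is at least $1$, and $W>0$ to its left. For a causal orbit, \eqref{zneg} then gives $z>-1$. In this section we study all cubics \eqref{W} with $\sigma>0$, $z>-1$ and a pair of complex roots. The conditions $\sigma<1$ and $m\ge0$ are imposed in Section~\ref{sec5}.

\subsection{The Period Conditions}

The period lattice is rhombic. After a real rescaling it is generated by $1$ and $\varpi=\frac12+4\pi it$, for a unique modulus $t>0$. We use the functions $\wp(\xi)$, $\theta(\xi)$ and $Z=\theta'/\theta$ of this lattice, which satisfy $Z'=-\wp-\eta$ (Appendix~\ref{appA}). The variable $\xi$ is the Mino time, counted from $r=0$ in units of the real period.

The coordinate $v$ is a decreasing affine function of $\wp$. We orient $\xi$ so that $Y$ is a positive multiple of $\wp'$. Let $\xi_\pm\in(0,1)$ be the parameters of $P_\pm$, write $\wp_\pm=\wp(\xi_\pm)$ and $\wp'_\pm=\wp'(\xi_\pm)$, and put
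\begin{equation}
\delta_0=\wp_--\wp_+,\qquad \delta_1=\wp'_+-\wp'_-,\qquad s=\frac{\delta_1}{2\delta_0^{3/2}} .
\end{equation}
The coordinates of $P_\pm$ force $v=(\wp_++\wp_--2\wp)/\delta_0$ and $Y=2\wp'/\delta_1$, with $\delta_0,\delta_1>0$. The condition $z>-1$ means $\wp'_-<0$, that is $\xi_-<\frac12$. Therefore
\begin{equation}
0<\xi_-<\xi_+<1-\xi_-,\qquad s>0.\label{range}
\end{equation}
Comparing with \eqref{W}, we obtain
\begin{equation}
\sigma=\frac1{s^2},\qquad z=-\frac{\wp'_++\wp'_-}{\delta_1},\qquad z-w=\frac{2\wp'(\xi_++\xi_-)}{\delta_1}.\label{dict}
\end{equation}
The first relation comes from the coefficient of $v^3$. The last follows from the addition theorem, since the line $Y=v-z$ meets the curve at $P_+$, $P_-$ and $(w,w-z)$.

Conversely, take any $(t,\xi_-,\xi_+)$ satisfying \eqref{range}, and define $v$, $Y$, $\sigma$ and $z$ by these formulas. Then $Y^2$ is a real cubic in $v$ with leading coefficient $-\sigma/2$, and it equals $(v-z)^2$ at $v=\pm1$. So it has the form \eqref{W}, with $z>-1$. The correspondence is thus one-to-one.

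Define
\begin{equation}
\rho=\xi_+-\xi_-,\qquad H=Z(\xi_+)-Z(\xi_-),\qquad
G(\xi)=\frac{\theta(\xi-\xi_+)\,\theta(\xi+\xi_-)}{\theta(\xi+\xi_+)\,\theta(\xi-\xi_-)} .\label{Hrho}
\end{equation}
Then
\begin{equation}
\omega=\tfrac12\,\dd\ln G+H\,\dd\xi ,\label{omegaG}
\end{equation}
because both sides have the same poles and residues and vanish at $\xi=0$. Moreover $G(\xi+1)=G(\xi)$ and $G(\xi+\varpi)=e^{4\pi i\rho}G(\xi)$. Modulo $\pi i\mathbb Z$, the periods of $\omega$ are therefore generated by $H$ and $H\varpi+2\pi i\rho$. Since $H$ is real, (L2) gives
\begin{equation}
\int\omega\ \text{ is elementary}\qquad\Longleftrightarrow\qquad H=0\ \text{ and }\ \rho\in\mathbb Q.\label{crit}
\end{equation}

\subsection{Orbits with Vanishing Real Period}\label{vanish}

Fix $t$ and a real $\rho\in(0,1)$, and regard $H$ as a function of $\xi_-\in(0,\alpha]$, where $\alpha=(1-\rho)/2$. Its derivative is $\delta_0$, which is positive for $\xi_-<\alpha$. Also $H\to-\infty$ as $\xi_-\to0$, and $H=-2Z(\alpha)$ at $\xi_-=\alpha$. Hence $H=0$ has a solution in $(0,\alpha)$ exactly when $Z(\alpha)<0$. The solution is unique and depends smoothly on $(\rho,t)$.

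The heat equation for $\theta$ gives
\begin{equation}
\partial_tZ=Z''+2ZZ'=-\wp'-2Z\,(\wp+\eta).\label{burgers}
\end{equation}
At a zero of $t\mapsto Z(\alpha)$ we thus have $\partial_tZ=-\wp'(\alpha)>0$. Furthermore $Z(\alpha)\to\pi\cot\pi\alpha>0$ as $t\to\infty$, and $8tZ(\alpha)\to1-4\alpha$ as $t\to0$ by \eqref{smallt}. For $\alpha<\frac14$ it follows that $Z(\alpha)>0$ for all $t$, and by continuity $Z(\frac14)\ge0$. For $\frac14<\alpha<\frac12$ there is exactly one zero, which we call $t_\rho$. Consequently, $H=0$ is solvable if and only if
\begin{equation}
0<\rho<\tfrac12,\qquad 0<t<t_\rho .\label{exist}
\end{equation}

For these $\rho$, the value of $H$ at $\xi_-=\frac14-\frac\rho2$ is $-Z(\xi_-)-Z(\xi_-+\frac12)$, which is negative by \eqref{ineq}. The solution lies to the right of this point, so
\begin{equation}
\tfrac12<\xi_++\xi_-<1,\qquad \wp'(\xi_++\xi_-)>0.\label{sumpos}
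\end{equation}
By \eqref{dict}, every solution with $s>0$ therefore has $w<z$.

\subsection{Dependence on the Spin}\label{spin}

We now fix $\rho\in(0,\frac12)$ and follow the solution of $H=0$ as $t$ varies. A dot denotes the total $t$ derivative, a bar denotes the mean of the values at $\xi_\pm$, and $k=-\delta_1/\delta_0$.

Differentiating $H=0$ with \eqref{burgers} gives $\dot\xi_\pm+2Z(\xi_\pm)=-k$. The first two $\xi$ derivatives of \eqref{burgers}, together with $\wp'''=12\wp\wp'$, then give at $\xi_\pm$
\begin{equation}
\frac{\dd}{\dd t}(\wp+\eta)=\wp''-2(\wp+\eta)^2-k\wp',\qquad
\frac{\dd}{\dd t}\wp'=6(\wp-\eta)\wp'-k\wp''.
\end{equation}
Taking differences and using $\wp''=6\wp^2-g_2/2$, we find
\begin{equation}
\dot\delta_0=(8\bar\wp-4\eta-k^2)\,\delta_0,\qquad \dot\delta_1=-6(\bar\wp+\eta)\,\delta_1-6\,\overline{\wp'}\,\delta_0 .
\end{equation}
The constant $\eta$ cancels in $\dot s$, and
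\begin{equation}
\dot s=-\frac3{\sqrt{\delta_0}}\Big[\overline{\wp'}+k\Big(\frac{k^2}4-3\bar\wp\Big)\Big]=\frac{3\,\wp'(\xi_++\xi_-)}{\sqrt{\delta_0}}>0 .\label{mono}
\end{equation}
For the second equality, note that the chord through $(\wp_\pm,\wp'_\pm)$ has slope $k$. It meets the cubic again at $\wp=k^2/4-2\bar\wp$, where $\wp'=-\wp'(\xi_++\xi_-)$. The sign is given by \eqref{sumpos}. So $s$ is strictly increasing, and it remains to find its range.

\paragraph{The limit $t\to t_\rho$.} At $t=t_\rho$ the only zero of $H$ in $(0,\alpha]$ is $\alpha$. Hence $\epsilon=1-\xi_+-\xi_-\to0$. Then $\delta_1\to-2\wp'(\alpha)>0$, $\delta_0\sim\epsilon\delta_1/2$ and $\wp'(\xi_++\xi_-)\sim2/\epsilon^3$. From \eqref{dict} and \eqref{Wz},
\begin{equation}
s\to+\infty,\qquad \sigma\to0,\qquad z\to0,\qquad\sigma(z-w)\to2,\qquad m\to3.\label{end1}
\end{equation}

\paragraph{The limit $t\to0$.} Put $T=4\rho-1$ and $\xi_+=\frac12+8t\chi$. At fixed $\chi$, \eqref{smallt} gives $8tH\to\tanh\chi-T$. Since $H$ is increasing, the solution of $H=0$ has $\tanh\chi\to T$. Differentiating \eqref{smallt}, we obtain
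\begin{equation}
(8t)^2\delta_0\to1-T^2,\qquad (8t)^3\wp'_+\to2T(1-T^2),
\end{equation}
while $(8t)^3\wp'_-$ and $(8t)^3\wp'(\xi_++\xi_-)$ tend to zero. Thus $s\to T/\sqrt{1-T^2}$. If $T>0$, we have in addition
\begin{equation}
\sigma\to T^{-2}-1,\qquad z\to-1,\qquad w\to-1,\qquad m\to-T^{-4}<0.\label{end2}
\end{equation}

A given $\sigma>0$ is therefore attained if and only if $\sigma^{-1/2}>T/\sqrt{1-T^2}$, and then exactly once. We have shown that, at fixed $\sigma$, the cubics with $H=0$ correspond one-to-one to the real numbers
\begin{equation}
0<\rho<\rho_{\max}(\sigma)=\frac14\Big(1+\frac1{\sqrt{1+\sigma}}\Big).\label{domain}
\end{equation}
By \eqref{mono}, the quantities $z$, $w$ and $m$ are smooth functions of $(\rho,\sigma)$ on this domain.

\section{Explicit Elementary Orbits}\label{sec4}

\subsection{The General Solution}

Let $H=0$, and let $\rho$ be rational with denominator $N$. The function
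\begin{equation}
g(\xi)=\Big[\frac{\theta(\xi-\xi_+)\,\theta(\xi+\xi_-)}{\theta(\xi)^2}\Big]^N
\end{equation}
is then elliptic and real on the real axis. It has zeros of order $N$ at $P_+$ and $-P_-$, and a pole of order $2N$ at $O$. Up to a constant factor, $g=A(v)-B(v)Y$ with real polynomials $A$ and $B$, where $A$ is monic of degree $N$. Forming $g(\xi)g(-\xi)$ and $g(\xi)/g(-\xi)=G^N$, we obtain
\begin{equation}
A^2-B^2W=(v^2-1)^N,\qquad \phi-\phi_0=\frac a{2N\sigma}\ln\Big|\frac{A+BY}{A-BY}\Big| .\label{pell}
\end{equation}
This solution holds outside, between and inside the horizons. The double zero of $\dd\phi$ at $O$ gives $\deg B=N-3$. Where $\Delta>0$, \eqref{pell} implies
\begin{equation}
\sinh^2\frac{N\sigma(\phi-\phi_0)}a=\frac{B^2W}{(v^2-1)^N}.
\end{equation}
Substituting $v^2-1=a^2\Delta/(\sigma r)^2$ and $W=a^6R/(4x^2\sigma^2r^3)$ gives \eqref{shape}, which proves part (iii).

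The following converse verifies examples. Suppose that $W$ has simple roots, that $A$ and $B$ have degrees $N$ and $N-3$ and satisfy the first equation of \eqref{pell}, and that
\begin{equation}
A(\pm1)=(1\mp z)\,B(\pm1)\ne0.\label{test}
\end{equation}
Then $\frac1{2N}\dd\ln\frac{A-BY}{A+BY}$ has the same poles and residues as $\omega$ and vanishes at $O$, so it equals $\omega$. For complex roots we also get $N\rho\in\mathbb Z$, since the zeros of the elliptic function $A-BY$ add up to a period. We set $\phi_0=0$ below.

\subsection{The Orbits with $\rho=1/3$}\label{third}

Take $A=v^3-\frac32v-\frac4\sigma$ and $B=-\frac4\sigma$, with $0<\sigma<1$. The first equation of \eqref{pell} gives
\begin{equation}
W=-\frac\sigma2v^3-\frac{3\sigma^2}{64}v^2+\frac{3\sigma}4v+1+\frac{\sigma^2}{16}.
\end{equation}
This has the form \eqref{W} with
\begin{equation}
z=-\frac\sigma8,\qquad w=-\frac2\sigma-\frac{3\sigma}{32},\qquad m=3-\frac{21}{16}\sigma^2>0,\label{m3}
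\end{equation}
and \eqref{test} holds. The roots are simple. Indeed, $W(\pm1)\neq0$, and by \eqref{pell} any other multiple root would satisfy $(v^2-1)A'=3vA$. This equation reduces to $v=z$, whereas $W>0$ on $(-1,1)$ by \eqref{id1}.

The orbit is therefore exceptional. It has complex roots by Section~\ref{real}, and $\rho=\frac13$ by \eqref{exist}. Explicitly, for every $0<a<1$,
\begin{equation}
E=\frac{9-5a^2}{a\sqrt{27+21a^2}},\qquad \ell=\frac{9-a^2}{\sqrt{27+21a^2}},\qquad
\sinh^2\frac{3\sigma\phi}a=\frac{4\sigma^2r^3R(r)}{x^2\Delta(r)^3},\label{orbit3}
\end{equation}
where the last equation holds for $\Delta>0$. The orbit is trapped for $a^2>(117-27\sqrt{17})/8$, and otherwise it plunges from infinity.

\subsection{The Orbits with $\rho=1/4$}

Let $\beta>1$ be the root of $9\sigma\beta(\beta^2-1)=8$, and put $L=(\beta^2-1)(3\beta^2+1-4\beta v)$. Then
\begin{equation}
(v^2-1)^2+L=(v-\beta)^2(v^2+2\beta v+3\beta^2-2).
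\end{equation}
It follows that \eqref{W}, \eqref{pell} and \eqref{test} hold for $N=4$ and $z=1/(3\beta)$, with
\begin{equation}
A=(v^2-1)^2+2L,\qquad B=6\beta(\beta^2-1)(\beta-v),\qquad W=\frac{L\,(v^2+2\beta v+3\beta^2-2)}{9\beta^2(\beta^2-1)^2}.
\end{equation}
The quadratic factor has complex roots, so $\rho=\frac14$. The conserved quantities follow from \eqref{const} with
\begin{equation}
m=3-\sigma^2+\frac{5\sigma(3\beta^2+1)}{6\beta}>0,
\end{equation}
and the orbit equation reduces to
\begin{equation}
\sinh^2\frac{2\sigma\phi}a=\frac{32\,\sigma^2r^3(1-u_1r)}{9a^2\Delta(r)^2},\qquad u_1=\frac1{a^2}\Big(1-\frac{\sigma(3\beta^2+1)}{4\beta}\Big).\label{orbit4}
\end{equation}

\section{Timelike and Null Orbits}\label{sec5}

We now take $0<\sigma<1$ and determine the sign of $m(\rho,\sigma)$ on the domain \eqref{domain}. Here $\rho$ need not be rational.

\subsection{Null Orbits}\label{null}

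Suppose that $m(\rho,\sigma)=0$. Since $w<z$, equations \eqref{Wz} and \eqref{const} give $E/x>0$ and $z<(1+\sigma^2)/(2\sigma)<1/\sigma$. As $U(0)=E^2>0$, the real root of $W$ exceeds $1/\sigma$. Hence $W(z)>0$, and \eqref{Wz} gives
\begin{equation}
|z|<1\qquad\text{when } m=0.\label{znull}
\end{equation}

\paragraph{The sign change at fixed $\rho$.} At fixed $\rho$, the periods and residues of $\omega$ do not depend on $\sigma$. So its derivative at fixed $v$,
\begin{equation}
\partial_\sigma\omega=-\frac{2W\partial_\sigma z+(v-z)\partial_\sigma W}{2(v^2-1)Y^3}\,\dd v,
\end{equation}
is the differential of a meromorphic function, which we choose odd in $Y$. The numerator is a quartic. It vanishes at $v=\pm1$, because $W(\pm1)=(\pm1-z)^2$. The primitive thus has at most simple poles at $Y=0$, has no other poles, and is $O(v^{-3/2})$ at $O$. It must be $c/Y$ with $c$ constant, so that
\begin{equation}
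2W\partial_\sigma z+(v-z)\partial_\sigma W=c\,(v^2-1)W'.
\end{equation}
Write $W=-\frac\sigma2v^3+bv^2+\dots$, with $b=1+\sigma w/2$. The coefficients of $v^4$ and $v^3$ give $c=1/(3\sigma)$ and $\partial_\sigma b-\sigma\partial_\sigma z+z/2=2bc$. Since $m=4(\sigma z-b)+3-\sigma^2$, we obtain
\begin{equation}
3\sigma\,\partial_\sigma m=2m+10\sigma z-6-4\sigma^2 .\label{mflow}
\end{equation}
By \eqref{znull}, at a zero of $m$ the right side is less than $-2(1-\sigma)(3-2\sigma)$. Therefore
\begin{equation}
\partial_\sigma m<0\qquad\text{when } m=0.\label{oneway}
\end{equation}

\paragraph{Uniqueness at fixed spin.} Normalize a null orbit with $E/x>0$ by $E=1$, so that $\ell>a$ and
\begin{equation}
U=2x^2u^3-(\ell^2-a^2)u^2+1.
\end{equation}
This cubic has a local maximum $U=1$ at $u=0$ and a local minimum at $u=(\ell+a)/(3x)$. It has complex roots exactly when $(\ell+a)^3<27(\ell-a)$. By convexity, these $\ell$ form an interval $J$. We show that $H$ is strictly monotone on $J$.

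Let $\gamma$ be a period $1$ contour in the $\xi$ plane, slightly off the real axis. By \eqref{omegaG}, $\mathrm{Re}\oint_\gamma\dd\phi=-aH/\sigma$. We have $\partial_\ell U=-2u^2n$, and \eqref{id2} gives $(1-2u)U+u^2n^2=D$. Hence $\partial_\ell(\dd\phi)=\dd u/y^3$. It follows that $\dd H/\dd\ell$ is a nonzero real multiple of
\begin{equation}
\oint_\gamma\frac{\dd\xi}{\wp'^2}=\frac{3\,(3g_3-2g_2\eta)}{g_2^3-27g_3^2},\label{cubeint}
\end{equation}
which is evaluated in Appendix~\ref{appA}.

Like $U$, the cubic $4X^3-g_2X-g_3$ has two real critical points and is positive at both. So $g_2>0$ and its real root $e$ is negative. The other roots are complex, which gives $g_2=\nu e^2$ with $0<\nu<3$, and $g_3=(4-\nu)e^3$. By \eqref{ineq} and \eqref{quarter},
\begin{equation}
-\eta<\wp(\tfrac14)=e+\tfrac12|e|\sqrt{12-\nu}.
\end{equation}
Consequently
\begin{equation}
3g_3-2g_2\eta<|e|^3\sqrt{12-\nu}\,\big(\nu-\sqrt{12-\nu}\big)<0 .
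\end{equation}
Thus $H$ has at most one zero on $J$. Since the orbit determines $\rho$, the function $m(\cdot,\sigma)$ has at most one zero.

\subsection{The Range of Timelike Orbits}

Fix $\sigma_0\in(0,1)$ and let $\rho_0=\rho_{\max}(\sigma_0)$. By \eqref{end2}, $m(\rho_0,\sigma_1)<0$ for some $\sigma_1<\sigma_0$. For $\rho$ slightly below $\rho_0$ we still have $m(\rho,\sigma_1)<0$, and then $m(\rho,\sigma_0)<0$ by \eqref{oneway}. On the other hand, $m(\frac13,\sigma_0)>0$ by \eqref{m3}.

Together with Section~\ref{null}, this shows that $m(\cdot,\sigma_0)$ has exactly one zero $\rho_*\in(\frac13,\rho_0)$. We have $m>0$ below it and $m<0$ above it. Because $m$ is continuous and changes sign there, $\rho_*$ depends continuously on the spin.

If $m(\rho,\sigma_1)=0$, then \eqref{oneway} gives $m(\rho,\sigma_2)<0$ for all $\sigma_2\in(\sigma_1,1)$ in the domain. Hence $\rho_*$ strictly decreases with $\sigma$ and strictly increases with $a$. By \eqref{end1}, every $\rho<\frac12$ has $m>0$ for small $\sigma$, so $\rho_*\to\frac12$ as $a\to1$. Combining this with Section~\ref{real}, \eqref{crit} and \eqref{domain} proves part (ii). In particular, the spins that admit an exceptional light ray form a countable dense subset of $(0,1)$.

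\subsection{Trapped, Plunging and Negative Energy Orbits}

A future-directed orbit that crosses the outer horizon has $2r_+E-a\ell>0$~\cite{CLL}. By \eqref{const}, this quantity equals $2\sigma r_+^2x(1-z)/a^3$. For $z\ne1$, the future-directed timelike solution therefore has
\begin{equation}
E=\operatorname{sgn}(1-z)\,\frac{1+\sigma^2-2\sigma z}{a\sqrt m},\qquad \ell=\operatorname{sgn}(1-z)\,\frac{2(1-\sigma z)}{\sqrt m}.\label{future}
\end{equation}
For $z=1$ the real root touches the horizon.

We first show that, at fixed spin, $z>1$ for small $\rho$. Since $1-z=2\wp'_+/\delta_1$, this means $\xi_+<\frac12$. Let $\rho<\frac14$. At $\xi_+=\frac12$ we have $H=-Z(\frac12-\rho)$. By Section~\ref{vanish}, the solution has $\xi_+=\frac12$ at $t=t_{2\rho}$ and $\xi_+<\frac12$ for smaller $t$. By \eqref{mono}, it suffices to show that $s(t_{2\rho})\to\infty$ as $\rho\to0$.

The derivative $Z'(\frac12)$ is positive for small $t$ by \eqref{smallt}, and it tends to $-\pi^2$ as $t\to\infty$. So there are two fixed values of $t$ at which $Z(\frac12-\rho)$ has opposite signs for all small $\rho$, and $t_{2\rho}$ stays between them. On this compact range $\wp''(\frac12)$ is bounded above and below by positive constants. At $t=t_{2\rho}$ we have $\delta_0\sim\wp''(\frac12)\rho^2/2$ and $\delta_1\sim\wp''(\frac12)\rho$. Hence $s$ grows like $\rho^{-2}$, as required.

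Thus $z$ varies continuously on $(0,\rho_*]$, exceeds $1$ for small $\rho$, and is less than $1$ at $\rho_*$ by \eqref{znull}. Each of the following cases then occupies an open interval of $\rho$.
\begin{itemize}
\item Where $1<z<(1+\sigma^2)/(2\sigma)$, equation \eqref{future} gives $E<0$.
\item At the largest $\rho<\rho_*$ with $z=1$, the real root is $v=1$, so $U(0)=E^2-1<0$. Slightly larger $\rho$ give trapped orbits with $0<E<1$.
\item As $\rho\to\rho_*$, we have $m\to0$ and $E\to+\infty$. These orbits plunge from infinity.
\end{itemize}
Every open interval contains infinitely many rational numbers, which proves part (iv).

\subsection{An Explicit Light Ray}

Take $\mu=0$, $E=1$ and
\begin{equation}
a^2=\frac{325}{568},\qquad \ell=\frac{53}{40}\,a .
\end{equation}
Then $\ell\in J$ and $\sigma z=-189/1136$, so $|z|<1$. With $X=(13u-4)/9$ and $\hat y=\sqrt{36352/243}\;y$, the curve becomes $\hat y^2=6X^3-23X^2-24X+144$. The polynomials $p_1=12-\frac75X$ and $p_2=72+6X-7X^2$ satisfy
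\begin{equation}
\hat y^2-p_1^2=6X\Big(X^2-\frac{104}{25}X+\frac85\Big)=\frac{338}{27a^2}\,XD,\qquad (X+6)^2\hat y^2-p_2^2=6X^5.\label{id5}
\end{equation}
The trajectory is
\begin{equation}
\phi=\frac a{2\sigma}\left[\ln\Big|\frac{p_1+\hat y}{p_1-\hat y}\Big|-\frac15\ln\Big|\frac{p_2+(X+6)\hat y}{p_2-(X+6)\hat y}\Big|\right].\label{ray}
\end{equation}

To verify this, note from \eqref{id5} that the singularities of the two logarithms at $X=0$ cancel. Since $p_1>0$ at both horizons, the differential of the right side has residue $-a/(2\sigma)$ there on the sheet $y>0$, as does $\dd\phi$. At $O$ the leading terms $2p_1/\hat y$ and $2p_2/(5X\hat y)$ cancel, so both differentials vanish there. They are therefore equal.

The function $(p_1-\hat y)^5/(p_2-(X+6)\hat y)$ has zeros of order five at $P_+$ and $-P_-$ and its only pole at $O$. So $5\rho\in\mathbb Z$, and part (ii) gives the exact value $\rho_*(\sqrt{325/568})=\frac25$.

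\section{Conclusion}\label{sec6}

We have determined all timelike and null equatorial geodesics of a Kerr black hole for which $\phi(r)$ is elementary. For the orbits with separated real roots solved in~\cite{LS}, elliptic integrals are unavoidable at every value of the parameters. For complex roots there is a further family of elementary orbits, unrelated to circular motion. At each spin $0<a<1$ its members are dense on one arc in the space of conserved quantities and are labelled by the rational numbers in $(0,\rho_*(a)]$. The same classification holds for the horizon-penetrating Kerr azimuth, which differs from $\phi$ by the elementary function $\int a\,\dd r/\Delta$.

The solutions \eqref{orbit3}, \eqref{orbit4} and \eqref{ray} give exact tests of the general formulas~\cite{DvdM,CHM,Piovano} in the region of complex roots. The function $\rho_*$ is characterized here by a period condition, and we have no closed form for it. Inclined geodesics involve a second elliptic curve and are not covered by our argument.

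\appendix

\section{Liouville's theorem and theta functions}\label{appA}

Liouville's theorem~\cite{Rosenlicht} states that a meromorphic differential $\omega$ on a compact algebraic curve has an elementary primitive if and only if
\begin{equation}
\omega=\dd g_0+\sum_jc_j\,\frac{\dd h_j}{h_j}\label{liouville}
\end{equation}
for finitely many constants $c_j$ and meromorphic functions $g_0,h_j$ on the curve.

Suppose that the residues of $\omega$ are rational. Expand the $c_j$ in a basis over $\mathbb Q$ that contains $1$, and regroup the logarithms. By comparing residues, the functions attached to the other basis elements have no zeros or poles, so they are constant. Thus $\omega=\dd g_0+\dd h/(Nh)$ for some positive integer $N$. If there are no residues, $h$ is constant, which gives (L1). If all poles are simple, $g_0$ is constant and the periods lie in $2\pi i\mathbb Z/N$. Conversely, if the periods lie in $2\pi i\mathbb Q$, then $\exp(N\int\omega)$ is meromorphic for a common denominator $N$. This gives (L2).

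We use the standard theory of elliptic and theta functions~\cite{WW}. Up to a factor independent of $\xi$, the odd theta function of the lattice $\mathbb Z+\mathbb Z\varpi$, with $\varpi=\frac12+4\pi it$, is
\begin{equation}
\theta(\xi)=\sum_{j\ge0}(-1)^{j(j-1)/2}e^{-(2j+1)^2\pi^2t}\sin\big((2j+1)\pi\xi\big).
\end{equation}
It satisfies $\partial_t\theta=\theta''$, $\theta(\xi+1)=-\theta(\xi)$ and $\theta(\xi+\varpi)=\mathrm{const}\cdot e^{-2\pi i\xi}\theta(\xi)$. The function $Z=\theta'/\theta$ is odd and has period $1$, and $Z'=-\wp-\eta$ with a real constant $\eta(t)$. On $(0,\frac12]$ the function $\wp$ decreases from $+\infty$ to the real root $e$ of $F(X)=4X^3-g_2X-g_3$. The half-period formula $(\wp(\xi)-e)(\wp(\xi+\frac12)-e)=3e^2-g_2/4$ gives
\begin{equation}
\wp(\tfrac14)=e+\sqrt{3e^2-g_2/4}.\label{quarter}
\end{equation}

Jacobi's product formula gives, with $q=e^{-16\pi^2t}$,
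\begin{equation}
\theta(\xi)\,\theta(\xi+\tfrac12)\propto\sin2\pi\xi\prod_{j\ge1}\big(1-2q^j\cos4\pi\xi+q^{2j}\big).
\end{equation}
Each factor is positive and increasing on $(0,\frac14)$ and has a non-degenerate maximum at $\frac14$. The first and second logarithmic derivatives therefore yield
\begin{equation}
Z(\xi)+Z(\xi+\tfrac12)>0\quad(0<\xi<\tfrac14),\qquad \wp(\tfrac14)+\eta>0.\label{ineq}
\end{equation}

Poisson summation gives
\begin{equation}
\theta(\xi)\propto\sum_{j\in\mathbb Z}(-1)^j\Big[e^{-(\xi-j-1/4)^2/4t}+e^{-(\xi-j-3/4)^2/4t}\Big].
\end{equation}
On compact subsets of $(0,1)$, the term $j=0$ dominates exponentially as $t\to0$. Hence, for some $c>0$,
\begin{equation}
8tZ(\xi)=-4\big(\xi-\tfrac12\big)+\tanh\frac{\xi-\frac12}{8t}+O(e^{-c/t}),\label{smallt}
\end{equation}
and the $\xi$ derivatives of the error are also exponentially small.

Finally, we have the polynomial identity
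\begin{equation}
g_2^3-27g_3^2=(27g_3-18g_2X)F+(6g_2X^2-9g_3X-g_2^2)F' .
\end{equation}
Multiply it by $F^{-3/2}\dd X$, put $X=\wp(\xi)$, and integrate by parts along $\gamma$. The right side becomes $\oint_\gamma(9g_3+6g_2\wp)\,\dd\xi=9g_3-6g_2\eta$, which proves \eqref{cubeint}.

\section{Consistency check with the equations of motion}\label{appB}

For $a^2=\frac34$, the constants \eqref{orbit3} are $E=7/\sqrt{57}$ and $\ell=11/(2\sqrt{19})$. Then $\ell/x=\frac{11}4$ and
\begin{equation}
\frac R{x^2}=-\frac23r^3+\frac{19}2r^2-\frac{129}{16}r+2,\qquad \Delta=r^2-2r+\frac34 .
\end{equation}
The polynomial $C=8r^3+42r^2-36r+9$ satisfies
\begin{equation}
C^2-192\Delta^3=\frac{192\,r^3R}{x^2},\qquad C'\Delta-\tfrac32C\Delta'=-\frac{24\,r^2(\ell r-2x)}x .
\end{equation}
By the first identity, the orbit \eqref{orbit3} outside the horizon is
\begin{equation}
\cosh(\sqrt3\,\phi)=\frac{8r^3+42r^2-36r+9}{8\sqrt3\,\Delta^{3/2}} .
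\end{equation}
Differentiating for $\phi>0$ and using the second identity, we get $\dd\phi/\dd r=-\sqrt r\,(\ell r-2x)/(\Delta\sqrt R)$. This is the ingoing equation \eqref{eom}.

Also, the values \eqref{m3} satisfy \eqref{mflow} identically, since both sides equal $-63\sigma^2/8$. As $a\to1$, the constants \eqref{orbit3} tend to $(E,\ell)=(1/\sqrt3,2/\sqrt3)$, which are those of the prograde extremal ISCO. The family thus becomes degenerate in this limit, in agreement with part (i).

\end{document}
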